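\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\FF{\mathcal F}
\def\HH{\mathcal H}
\def\II{\mathcal I}
\def\KK{\mathcal K}
\def\OO{\mathcal O}
\def\SS{\mathcal S}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\def\lExt{\mathop{\mathcal Ext}\nolimits}
\def\lHom{\mathop{\mathcal Hom}\nolimits}

\begin{document}

\title[Sheaves of arbitrary rank with maximal third Chern character]{Sheaves of arbitrary rank with maximal third Chern character in three-dimensional projective space}
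\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp bounds for the third Chern character of semistable sheaves on $\P^3$. For every rank and first Chern class we obtain the bound for large $c_2$, in terms of two constants. We obtain it explicitly for all $c_2$ in two ranges: slopes in $(\frac{\sqrt3-1}{2},\frac12]$, and fixed $c_1\neq0$ with large rank. In the first range the extremal moduli spaces are irreducible and smooth at stable points. In the second range they include every moduli space of two-dimensional sheaves, and they exhibit the singularities of the deformation space of every coherent sheaf on $\P^3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The third Chern character of a semistable sheaf on $\P^3$ is bounded from above in terms of the other invariants. Write $M(v)$ for the moduli space of Gieseker-semistable sheaves with Chern character $v$. We call $v=(r,c,d,e)$ \emph{maximal} if $M(v)$ is non-empty and $M(r,c,d,e')$ is empty for all $e'>e$. In \cite[Theorem 1.1]{Sch18} Schmidt determined the maximal classes of rank two and described their moduli spaces. He conjectured that in any rank $M(v)$ is smooth and irreducible if $v$ is maximal and there are no strictly semistable sheaves \cite[Conjecture 1.2]{Sch18}. In \cite{Sch21} he carried out the classification and proved the conjecture up to rank four.

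In this article we remove the restriction on the rank. All classes $(r,c,d,e)$ are assumed to be integral, i.e., $d\in\frac c2+\Z$ and the Euler characteristic is an integer. The first result applies to every rank and every first Chern class.

\begin{thm}
\label{thm:general}
Let $r\geq1$ and $c\in\Z$. Let $\FF(r,c)$ be the set of torsion-free sheaves $F$ of rank $r$ with $\ch_1(F)=c-1$ and $\mu_{\max}(F)<\frac cr$. The pair $(\ch_2,\ch_3)$ has a lexicographic maximum $(y,z)$ on $\FF(r,c)$. For $d\ll0$, the space $M(r,c,d,e)$ is non-empty if and only if
\[
e\leq\frac{(d-y)^2}{2}+z+\frac1{24}.
\]
In case of equality, every semistable sheaf $E$ of this class fits into an exact sequence
\[
0\to F\to E\to\OO_V\left(d-y+\tfrac12\right)\to0,
\]
where $V$ is a plane and $F\in\FF(r,c)$ attains $(y,z)$. If $E$ is stable, then the moduli space is smooth at $E$ if and only if $F$ is unobstructed.
\end{thm}

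The next two theorems give explicit answers for all $d$. Up to a twist, the case $(r,c)=(2,1)$ of the first one is the case of odd determinant in \cite{Sch18}.

\begin{thm}
\label{thm:middle}
Assume $2c\leq r<(1+\sqrt3)c$, and write $d=-\frac c2-w$. Then $M(r,c,d,e)$ is non-empty if and only if
\[
w\geq0\quad\text{and}\quad e\leq\frac c6+\binom{w+1}{2}.
\]
If $e$ is maximal, every semistable sheaf $E$ of this class has a resolution
\begin{equation}
\label{eq:resolution}
0\to\OO(-1)^{\oplus c-1}\oplus\OO(-w-1)\to\OO^{\oplus r+c-1}\oplus\OO(-w)\to E\to0,
\end{equation}
and the moduli space is irreducible, unirational, and smooth along the stable locus.
\end{thm}

For $c\geq1$ and $m\in\frac c2+\Z$, let $f\in\{0,\ldots,c-1\}$ be congruent to $-m-\frac{c^2}2$ modulo $c$, and set
\[
\bar e(c,m):=\frac{c^3}{24}+\frac{m^2}{2c}-\frac{f(c-f)(c-1)}{2c},\qquad N(c,m):=\bar e(c,m)+2m+\frac{11c}{6}.
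\]
Let $m_0(r,c)$ be the smallest positive $m\in\frac c2+\Z$ with $N(c,m)\geq r$.

\begin{thm}
\label{thm:large_rank}
For every $c\geq1$ there is $r_0(c)$ such that the following holds for all $r\geq r_0(c)$.
\begin{enumerate}[(i)]
\item Let $v=(r,-c,-m,e)$ and $j=m-m_0(r-1,c)$. Then $M(v)$ is non-empty if and only if $m\geq m_0(r,c)$ and
\[
\chi(v)\leq\begin{cases}0&\text{if }j=0,\\ \binom{j-1}{2}&\text{if }j\geq1.\end{cases}
\]
\item Let $v=(r,c,-m,e)$. Then $M(v)$ is non-empty if and only if $m\geq m_0(r,c)$ and
\[
e\leq\max\sum_{i=1}^s\bar e(c_i,m_i).
\]
The maximum is over the finitely many decompositions $(c,m)=\sum_{i=1}^s(c_i,m_i)$ with $c_i\in\Z_{>0}$ and $0<m_i\in\frac{c_i}2+\Z$ such that either $s=1$, or $N(c_i,m_i)>\frac{c_ir}{c}$ for all $i$.
\end{enumerate}
\end{thm}

For example, $m_0(r,2)=\lceil2\sqrt r\rceil-4$. Thus a semistable sheaf of large rank $r$ with $c_1=-2$ has $c_2\geq\lceil2\sqrt r\rceil-2$, and (i) applies with $j=c_2+2-\lceil2\sqrt{r-1}\rceil$. In all three theorems every non-empty moduli space contains a slope-stable sheaf.

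The moduli spaces in Theorem \ref{thm:large_rank} behave very differently from those in Theorem \ref{thm:middle}. We write $v(k)=v\cdot\ch(\OO(k))$.

\begin{thm}
\label{thm:universal}
Let $v=(0,c,d,e)$ with $c>0$ and $M(v)\neq\emptyset$. For $k\gg0$ the class
\[
u_k:=\chi(v(k))\ch(\OO)-v(k)
\]
is maximal, and there is an isomorphism of schemes $M(v)\cong M(u_k)$ that identifies the stable loci.
\end{thm}

As in \cite{Vak06}, two deformation spaces have the same \emph{singularity type} if their complete local rings become isomorphic after adjoining power series variables.

\begin{cor}
\label{cor:singularities}
Let $A$ be any coherent sheaf on $\P^3$. There is a maximal class $u$ of positive rank, without strictly semistable sheaves, such that the singularity type of the deformation space of $A$ occurs on $M(u)$.
\end{cor}

So Schmidt's conjecture holds for an interval of slopes, while in general maximality places no restriction on the singularities. For instance, Mumford's curves \cite{Mum62} give non-reduced examples. Moreover, by \cite[Theorem 1]{FT23} every Hilbert scheme of curves or points in $\P^3$ is the base of a projective bundle that is a moduli space of two-dimensional sheaves. By Theorem \ref{thm:universal} this bundle is the moduli space of a maximal class.

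The bounds in rank two go back to Hartshorne \cite{Har80,Har88} and Okonek--Spindler \cite{OS85}, and in rank three to Mir\'o-Roig \cite{MR87}. The function $\bar e$ is the rank zero bound of Macr\`i--Schmidt \cite{MS20}. Other extensions of \cite{Sch18} stay in rank two. They treat other Fano threefolds \cite{TV24,Vas26} or quasi-maximal third Chern class \cite{AJO26}.

We do not obtain a formula for all triples $(r,c,d)$. The constants $y$ and $z$ are not computed in general, Theorem \ref{thm:large_rank} leaves out $c=0$, and we give no explicit value for $r_0(c)$.

\subsection{Ingredients}

Like \cite{MS20,Sch18,Sch21}, we use tilt stability, Macr\`i's inequality \cite{Mac14}, and induction on the discriminant. Instead of listing walls, we follow a single quantity that decreases as a wall shrinks. This yields a bound for $\ch_3$ that does not involve the rank, and a description of the objects that almost attain it. We apply both to the Harder--Narasimhan factors of a sheaf near $(\alpha,\beta)=(0,0)$. This limit is the Brill--Noether stability used by Li \cite{Li19}. To control the rank, we show that sheaves with the smallest possible second Chern class have no second cohomology.

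The sequence in Theorem \ref{thm:general} is a form of Hartshorne's reduction step \cite{Har80}. The existence statement in Theorem \ref{thm:middle} rests on the stability of Steiner bundles due to Coskun--Huizenga--Smith \cite{CHS22}. The isomorphism in Theorem \ref{thm:universal} sends a sheaf to the kernel of its evaluation map. Stability and moduli of such syzygy sheaves are studied in \cite{ELM13,FM23,Syz26}. The main points here are that the class $u_k$ is maximal and that all its semistable sheaves are such kernels.

\subsection*{Notation}

\begin{center}
\begin{tabular}{r l}
$\HH^i(E)$, $H^i(E)$ & cohomology sheaves and cohomology groups of a complex on $\P^3$ over $\C$\\
$\ch(E)$ & the Chern character, written as four rational numbers\\
$\Delta(E)$ & $\ch_1(E)^2-2\ch_0(E)\ch_2(E)$\\
$n(E)$ & the integer $\frac12\ch_1(E)-\ch_2(E)$\\
$w(E)$ & the integer $n(E)-\ch_1(E)$\\
$E^*$ & $E^\vee(1)$
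\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Stability for sheaves}

We refer to \cite{HL10} for slope stability and Gieseker stability. A sheaf \emph{has slopes in} an interval if it is torsion-free and the slopes $\mu=\ch_1/\ch_0$ of all its Harder--Narasimhan factors lie in that interval. For pure sheaves of dimension two, slope stability refers to $\ch_2/\ch_1$. The kernel of a surjection from a slope-stable sheaf onto a skyscraper sheaf is slope-stable. Therefore, our existence statements only need to be proved for the largest value of $e$.

If $\ch(E)=(r,c,d,e)$, then Riemann--Roch gives
\begin{gather*}
\chi(E)=e+2d+\tfrac{11}6c+r,\qquad\chi(E,\OO)=-e+2d-\tfrac{11}6c+r,\qquad\chi(E(-2))=e-\tfrac c6,\\
\chi(E(-1))=\chi(E(-2))-w(E),\qquad\chi(E(-3))=\chi(E(-2))+n(E).
\end{gather*}
If $E$ has slopes in $(0,\mu]$, then the Bogomolov inequality for its factors shows $\ch_2(E)\leq\frac\mu2\ch_1(E)$. Hence $n(E)\geq0$ for slopes in $(0,1]$, and $n(E)>0$ if $E\neq0$ has slopes in $(0,1)$. For torsion-free $E$ we have $n(E^*)=n(E^{\vee\vee})\leq n(E)$. If $E$ is reflexive, then $\lExt^1(E,\OO)$ has finite length and the higher $\lExt^i(E,\OO)$ vanish.

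\subsection{Tilt stability}

Let $\alpha>0$, $\beta\in\R$, and $\ch^\beta=e^{-\beta H}\ch$, where $H$ is the hyperplane class. The abelian category $\Coh^\beta(\P^3)$ consists of the complexes $A$ with cohomology in degrees $-1$ and $0$ such that $\mu_{\max}(\HH^{-1}(A))\leq\beta<\mu_{\min}(\HH^0(A))$. Here torsion sheaves have slope $+\infty$. Tilt stability \cite{BMT14,BMS16} is stability in this category with respect to
\[
\nu_{\alpha,\beta}=\frac{\ch_2^\beta-\frac{\alpha^2}2\ch_0}{\ch_1^\beta}.
\]
Harder--Narasimhan filtrations exist. Line bundles and their shifts are stable whenever they lie in $\Coh^\beta(\P^3)$, and a semistable object with Chern character $-\ch(\OO(k))$ is isomorphic to $\OO(k)[1]$ (see \cite[Section 4]{Sch20}).

\begin{thm}[\cite{Mac14,BMS16}]
\label{thm:bmt}
Every $\nu_{\alpha,\beta}$-semistable object $A$ satisfies $\Delta(A)\geq0$ and
\[
Q_{\alpha,\beta}(A):=\alpha^2\Delta(A)+4\ch_2^\beta(A)^2-6\ch_1^\beta(A)\ch_3^\beta(A)\geq0.
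\]
\end{thm}

\subsection{Walls}

Let $W(\beta,\rho)$ be the semicircle of radius $\rho$ whose endpoints on the $\beta$-axis are $\beta-2\rho$ and $\beta$. An object $A$ is \emph{semistable along} $W(\beta,\rho)$ if, at every point $(\alpha',\beta')$ of it, $A$ lies in $\Coh^{\beta'}(\P^3)$ and is semistable of slope $\beta-\rho-\beta'$. This property is preserved by extensions. The condition on the slope amounts to
\[
\ch_2^\beta(A)=-\rho\ch_1^\beta(A).
\]
The semicircles satisfying this equation are the \emph{numerical walls} of $A$. They are pairwise disjoint. We use the locally finite wall and chamber structure in the following form.

\begin{thm}[{\cite{Maci14}, \cite[Appendix B]{BMS16}}]
\label{thm:walls}
\begin{enumerate}[(i)]
\item A $\nu_{\alpha,\beta}$-semistable object of finite slope is semistable along its numerical wall through $(\alpha,\beta)$.
\item If $A$ is semistable along semicircles converging to a semicircle $W$, then it is semistable along $W$.
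\item Let $A$ be semistable along $W=W(\beta,\rho)$. For $\alpha$ slightly smaller than $\rho$, the Harder--Narasimhan filtration of $A$ at $(\alpha,\beta-\rho)$ is independent of $\alpha$, and its factors are semistable along $W$.
\end{enumerate}
\end{thm}

We call the factors in (iii) the \emph{inner factors} of $A$ along $W$.

\begin{lem}
\label{lem:basic}
Let $A$ be semistable along $W(\beta,\rho)$ and $c=\ch_1^\beta(A)$. Then $c\geq0$, and $A$ is a sheaf if $c<2\rho$. If $c>0$, $\ch_0(A)\geq0$, and $A$ has more than one inner factor, then each of them has smaller discriminant than $A$.
\end{lem}

\begin{proof}
We have $\mu_{\max}(\HH^{-1}(A))\leq\beta-2\rho$ and $\mu_{\min}(\HH^0(A))\geq\beta$. Thus $c\geq2\rho\rk\HH^{-1}(A)$. For objects semistable along the wall, $\Delta=\ch_1^\beta\cdot\ch_1^{\beta-2\rho}$. The two terms of this product are additive, non-negative, and not both zero. Under the last assumptions, both are positive for $A$.
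\end{proof}

\subsection{Some known results}

\begin{thm}[{\cite[Theorem 3.4]{MS20}}]
\label{thm:rank_zero}
A slope-semistable sheaf of pure dimension two with Chern character $(0,c,m,e)$ satisfies $e\leq\bar e(c,m)$.
\end{thm}

Write $m=ck-\frac{c^2}2-f$ with $0\leq f<c$. Equality holds for $\OO_S(-C)(k)$, where $S$ is a smooth surface of degree $c$ containing a plane curve $C$ of degree $f$. We call this a \emph{standard sheaf of type $(c,m)$}. For fixed $c$ and $m\gg0$ it is globally generated with $h^0=\chi=N(c,m)$.

Note that $\bar e(c,m)=\bar e(c,-m)$, and that the term subtracted in the definition of $\bar e$ lies between $0$ and $c^2/8$. Applying Theorem \ref{thm:rank_zero} to a direct sum of standard sheaves gives
\begin{equation}
\label{eq:superadditive}
N(c_1+c_2,m_1+m_2)\geq N(c_1,m_1)+N(c_2,m_2)\quad\text{if }\frac{m_1}{c_1}=\frac{m_2}{c_2}.
\end{equation}
For bounded $c$ we have $N(c,m)/c=\frac12(\frac mc+2)^2+O(1)$. Hence, for bounded $c_1$ and $c_2$,
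\begin{equation}
\label{eq:monotone}
\frac{N(c_2,m_2)}{c_2}>\frac{N(c_1,m_1)}{c_1}\quad\text{if }\frac{m_2}{c_2}>\frac{m_1}{c_1}\gg0.
\end{equation}
In particular, $m_0(r,c)-m_0(r-1,c)\in\{0,1\}$ for $r\gg0$.

\begin{thm}
\label{thm:known}
\begin{enumerate}[(i)]
\item \cite[Theorem 2]{Sim92} A slope-semistable reflexive sheaf on $\P^3$ with $\ch_1=\ch_2=0$ is trivial.
\item \cite[Section 5]{CHS22} If $3\leq r<(1+\sqrt3)c$, then the cokernel of a general map $\OO(-1)^{\oplus c}\to\OO^{\oplus r+c}$ on $\P^3$ is slope-stable.
\item \cite[Theorem 4.4.1]{HL10} Fix $v=(0,c,d,e)$ with $c>0$, and let $k\gg0$. If $G$ is Gieseker-semistable of class $v(k)$ and $G'\subset G$ has $0<\ch_1(G')<c$, then $h^0(G')\leq\chi(G)\ch_1(G')/c$. Equality holds if and only if $\ch(G')$ is proportional to $\ch(G)$.
\end{enumerate}
\end{thm}

\section{Bounding the third Chern character independently of the rank}

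\subsection{Objects semistable along a wall}

Let $A$ be semistable along $W(\beta,\rho)$, with $r=\ch_0(A)$ and $c=\ch_1^\beta(A)$. Its \emph{defect} along this wall is
\[
\delta(A):=\frac{\rho^2c}{2}+\frac{c^3}{24}-\ch_3^\beta(A).
\]
The inner factors $A_i$ satisfy $\delta(A)\geq\sum\delta(A_i)$. The inequality is strict if two of them have $\ch_1^\beta>0$.

Assume $r\geq0$ and $c>0$. The numerical walls of $A$ inside $W(\beta,\rho)$ are $W_t=W(\beta-t,\rho(t))$ for $t>0$, where $c(t)=c+rt$ and $\rho(t)=-\ch_2^{\beta-t}(A)/c(t)$. Let $\delta(t)$ be the above expression for $W_t$. From $\frac{d}{dt}\ch_i^{\beta-t}=\ch_{i-1}^{\beta-t}$ we get
\begin{equation}
\label{eq:flow}
c'(t)=r,\qquad\rho'(t)=-1-\frac{r\rho(t)}{c(t)},\qquad\delta'(t)=-\frac r2\left(\rho(t)^2-\frac{c(t)^2}4\right).
\end{equation}

\begin{prop}
\label{prop:defect}
If $A$ is semistable along $W(\beta,\rho)$, then $\delta(A)\geq0$.
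\end{prop}

\begin{proof}
We first check $\ch_3^\beta(A)\leq\frac23\rho^2c$. For $c>0$, this is the limit of Theorem \ref{thm:bmt} at the right endpoint of the wall. For $c=0$ we have $r>0$ and $Q_{\alpha',\beta'}(A)=-6r(\beta-\beta')\ch_3^\beta(A)$ on the wall, which gives the same inequality. This proves the proposition if $c=0$ or $c\geq2\rho$.

Let $0<c<2\rho$, so that $r\geq0$ by Lemma \ref{lem:basic}. We use induction on $\Delta(A)$. By \eqref{eq:flow} there is $t_1>0$ with $2\rho(t_1)=c(t_1)$, and $\delta(t)$ is non-increasing on $[0,t_1]$. Let $t_0\in[0,t_1]$ be maximal such that $A$ is semistable along $W_t$ for all $t\leq t_0$. If $t_0=t_1$, then $\delta(t_0)\geq0$ by the first paragraph. Otherwise $A$ has several inner factors along $W_{t_0}$. They have smaller discriminant, so $\delta(t_0)\geq0$ by induction. In both cases $\delta(A)\geq\delta(t_0)\geq0$.
\end{proof}

\begin{prop}
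\label{prop:structure}
Fix an integer $c\geq1$ and a number $B\geq0$. Let $A$ be semistable along $W(0,\rho)$ with $\ch_1(A)=c$. Assume that either
\begin{enumerate}[(a)]
\item $\delta(A)\leq B$ and $\rho$ is sufficiently large in terms of $c$ and $B$, or
\item $\delta(A)=0$ and $2\rho\geq c$.
\end{enumerate}
Then there is a distinguished triangle $T\to A\to G$, where $T$ is a subsheaf of finite colength in $\OO^{\oplus a}$ for some $a\geq0$. If $2\rho>c$, then $G$ is a slope-semistable sheaf of pure dimension two. If $2\rho=c$, then $G\cong\OO(-c)[1]$. In case (b), $T=\OO^{\oplus a}$.
\end{prop}

\begin{proof}
Every inner factor $A'$ satisfies $0\leq\delta(A')\leq\delta(A)$. Its slope at $(\alpha,-\rho)$ is
\[
\frac{(\rho^2-\alpha^2)\ch_0(A')}{2\ch_1^{-\rho}(A')},
\]
which has the sign of its rank. If $\ch_1(A')=0$, then $A'$ is a sheaf with $\mu_{\min}\geq0$ and $\ch_2=0$. It has no subsheaf of dimension at most one, since such a subsheaf has infinite tilt slope. So it is torsion-free and slope-semistable. By Theorem \ref{thm:known}(i) it has colength $\delta(A')$ in a trivial bundle. All such factors have the same tilt slope, so there is at most one. It remains to treat the factors with $\ch_1>0$.

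Assume (b) and $2\rho=c$. Since $\delta(A)=0$, there is exactly one such factor $G$, and $\ch(G)=(r',c,-\frac{c^2}2,\frac{c^3}6)$ for some $r'$. Then $Q_{\alpha,-\rho}(G)=(\alpha^2-\rho^2)\Delta(G)$. Theorem \ref{thm:bmt} forces $\Delta(G)=0$. Thus $r'=-1$ and $G\cong\OO(-c)[1]$.

Now let $2\rho>c$. All inner factors are sheaves. Those of rank zero have tilt slope zero, and they are pure and slope-semistable because their subsheaves are subobjects. We are done once we exclude a factor $A'$ with positive rank and positive $\ch_1$. Such a factor is semistable along its walls $W_t$ for small $t>0$. In case (b), \eqref{eq:flow} shows that its defect there is negative, contradicting Proposition \ref{prop:defect}.

In case (a), start with $A'$ and shrink the wall. Whenever the current object has several inner factors, replace it by one of positive rank. This produces objects $A_t$ of rank $r(t)>0$ that are semistable along $W(-t,\rho(t))$, with $c(t)=\ch_1^{-t}(A_t)$ and defect $\delta(t)\geq0$. The function $\rho(t)$ is continuous, while $c(t)$ and $\delta(t)$ can only drop at a replacement. We continue as long as
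\begin{equation}
\label{eq:range}
0<c(t)<c+1\quad\text{and}\quad\rho(t)>\rho/2.
\end{equation}
In this range all factors are sheaves, so $r(t)$ is non-increasing. For large $\rho$, \eqref{eq:flow} gives $\delta'(t)\leq-r(t)\rho^2/10$. Hence
\[
t\,r(t)\leq\int_0^tr(u)\,du\leq\frac{10B}{\rho^2}\leq\frac12,
\]
and $c(t)\leq c+\frac12$. Let $t>0$. Since $c(t)=\ch_1(A_t)+t\,r(t)$ is non-negative, the integer $\ch_1(A_t)$ is non-negative. So $c(t)>0$, also directly after a replacement. Therefore,
\[
-\ch_2(A_t)=\rho(t)c(t)+t\ch_1(A_t)+\tfrac12t^2r(t)
\]
is a positive element of $\frac12\Z$. It is at most $(\rho(t)+t)c(t)\leq\rho\,c(t)$, so $c(t)\geq\frac1{2\rho}$. Now \eqref{eq:flow} gives $-\rho'(t)\leq3\rho^2r(t)$, and thus $\rho(t)\geq\rho-30B$.

For large $\rho$ these estimates show that we never leave the range \eqref{eq:range}. There are only finitely many replacements by Lemma \ref{lem:basic}, so $t$ becomes arbitrarily large. This contradicts $t\,r(t)\leq\frac12$.
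\end{proof}

\begin{cor}
\label{cor:refined}
Let $A$ be semistable along $W(0,\rho)$ with $\ch_1(A)=c\geq1$. If $\rho$ is sufficiently large in terms of $c$, then $\ch_3(A)\leq\bar e(c,\rho c)$.
\end{cor}

\begin{proof}
We may assume $\delta(A)\leq c^2/8$. In Proposition \ref{prop:structure} we have $\ch_3(T)\leq0$, and Theorem \ref{thm:rank_zero} applies to $G$.
\end{proof}

\subsection{The limit filtration}

\begin{lem}
\label{lem:limit}
Let $E\neq0$ have slopes in $(0,\mu]$. Its Harder--Narasimhan filtration $0=E_0\subset\dots\subset E_s=E$ for $\nu_{\alpha,0}$ is the same for all small $\alpha>0$. Write $A_i=E_i/E_{i-1}$, $\ch(A_i)=(r_i,c_i,d_i,e_i)$, $\nu_i=d_i/c_i$, and $w_i=w(A_i)$.
\begin{enumerate}[(i)]
\item Each $E_i$ is a sheaf with slopes in $(0,\mu]$, and the kernel of the map of sheaves $E_i\to E$ has slopes in $(-\infty,0]$. Moreover, $c_i>0$ and $\frac\mu2\geq\nu_1\geq\dots\geq\nu_s$.
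\item If $\nu_i<0$, then $A_i$ is semistable along $W(0,-\nu_i)$.
\item We have $e_i\leq\frac{2d_i^2}{3c_i}$. If $\nu_i\leq\frac12$, then also $e_i\leq\frac{d_i^2}{2c_i}+\frac{c_i^3}{24}$.
\item If $w_i\geq0$, then $\chi(A_i(-2))\leq\binom{w_i+1}2$. If equality holds and $w_i>0$, then $\delta(A_i)=0$, and either $c_i=1$ or $(c_i,w_i)=(2,1)$.
\item If $k\in\Z_{>0}$ and $\nu_i>-\frac k2$, then $H^2(A_i(k-4))=0$. If $\nu_i<2$, then $\Ext^3(A_i,\OO)=0$.
\end{enumerate}
\end{lem}

We call this the \emph{limit filtration} of $E$. We keep the notation of the lemma whenever we use it, and set $n_i=n(A_i)$.

\begin{proof}
A non-zero subobject $F\subset E$ in $\Coh^0(\P^3)$ is a sheaf with $\mu_{\min}(F)>0$. It is an extension of a subsheaf of $E$ by $\HH^{-1}(E/F)$. So it has slopes in $(0,\mu]$, and we get $0<\ch_1(F)\leq\ch_1(E)$ and $\ch_2(F)\leq\frac\mu2\ch_1(F)$. For each value of $\ch_1(F)$, the pair $(\ch_2(F),-\ch_0(F))$ therefore has a lexicographic maximum. For small $\alpha$ this is the only pair maximizing $\ch_2(F)-\frac{\alpha^2}2\ch_0(F)$. Thus the vertices of the Harder--Narasimhan polygon come from a fixed finite set of classes. For small $\alpha$ these classes are independent of $\alpha$, and then so is the filtration. This also proves (i).

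Part (ii) follows from Theorem \ref{thm:walls} for $\alpha\to0$. The first inequality in (iii) is the limit of Theorem \ref{thm:bmt}. It implies the second one if $0\leq\nu_i\leq\frac12$. For $\nu_i<0$ the second one is Proposition \ref{prop:defect}.

For $c_i=1$, part (iv) restates the second inequality in (iii). For $c_i\geq2$ the first one gives
\[
\chi(A_i(-2))\leq\frac{2w_i(w_i+c_i)}{3c_i}\leq\frac{w_i(w_i+2)}3\leq\binom{w_i+1}2.
\]
If $w_i>0$, equality forces $(c_i,d_i,e_i)=(2,-2,\frac43)$, and then the defect is zero.

The groups in (v) are dual to $\Hom(A_i,\OO(-k)[1])$ and $\Hom(\OO(4),A_i)$. They vanish because the slopes of $\OO(-k)[1]$ and $\OO(4)$ tend to $-\frac k2$ and $2$ for $\alpha\to0$.
\end{proof}

\section{Classifying sheaves with maximal third Chern character}

In this section we prove Theorems \ref{thm:general}, \ref{thm:middle}, and \ref{thm:large_rank}. The statements about the geometry of the moduli spaces are left to Section \ref{sec:moduli}.

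\subsection{The case $d\ll0$}

Theorem \ref{thm:general} is compatible with twisting by line bundles, so we assume $0<c\leq r$.

\begin{lem}
\label{lem:extension}
Let $F\in\FF(r,c)$ and let $V$ be a plane. For $k\gg0$ there is an extension $0\to F\to E\to\OO_V(-k)\to0$ with $E$ slope-stable.
\end{lem}

\begin{proof}
Let $l$ be an equation of $V$ and $\eta$ its generic point. For $\sigma\in H^0(F(k+1))$, let $E$ be the cokernel of $(\sigma,l)\colon\OO(-k-1)\to F\oplus\OO(-k)$. Suppose that $E$ has torsion or is not slope-stable. Then there is a proper subsheaf $E'\neq0$ with torsion-free quotient and $\ch_1(E')\geq\frac cr\rk E'$. It is not contained in $F$. So $F'=E'\cap F$ is a proper saturated subsheaf of $F$ with $\ch_1(F')\geq\frac cr\rk F'-1$. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL10}, such subsheaves are parametrized by a scheme of finite type that is independent of $k$.

The map $F/F'\to E/E'$ is an isomorphism at $\eta$, and $\sigma$ is divisible by $l$ in $E$. Hence $\sigma$ vanishes in the fiber of $F/F'$ at $\eta$. If $F(a)$ is globally generated, this is a linear condition on $\sigma$ of codimension at least $h^0(\OO_V(k+1-a))$. For $k\gg0$ this exceeds the dimension of the parameter scheme, so a general $\sigma$ works.
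\end{proof}

We have $\OO^{\oplus r}\in\FF(r,1)$, and the sheaf $E$ in the lemma lies in $\FF(r,c+1)$. So $\FF(r,c)$ is non-empty. If $F\in\FF(r,c)$, then $F(1)$ has slopes in $(0,2)$, and $\ch_2(F)$ is bounded from above. Once $\ch_2(F)$ is fixed, the numbers $c_i$ and $d_i$ in the limit filtration of $F(1)$ are bounded. Then Lemma \ref{lem:limit}(iii) bounds $\ch_3(F)$ from above. Thus $(y,z)$ exists. Lemma \ref{lem:extension} shows that the bound in Theorem \ref{thm:general} is attained for $d\ll0$.

Conversely, let $E$ be Gieseker-semistable with $\ch(E)=(r,c,d,e)$, $d\ll0$, and
\begin{equation}
\label{eq:assume}
e\geq\frac{(d-y)^2}2+z+\frac1{24}.
\end{equation}
Set $n=n(E)$. The implied constants below depend only on $r$ and $c$. In the limit filtration, the $n_i$ are non-negative with sum $n$, and $n_i/c_i$ is non-decreasing. By Lemma \ref{lem:limit}(iii),
\[
\frac{n^2}2-O(n)\leq e\leq\sum_i\frac{n_i^2}{2c_i}+O(1)\leq\frac{n\,n_s}{2c_s}+O(1).
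\]
Hence $c_s=1$ and $n-n_s=O(1)$. For $E'=E_{s-1}$ it follows that $\ch_2(E')$ is bounded and $\ch_3(E')$ is bounded from above. By Lemma \ref{lem:basic}, $A_s$ is a sheaf, say of rank $a$. So $E'$ is a subsheaf of $E$.

We claim $E'\oplus\OO^{\oplus a}\in\FF(r,c)$. Otherwise the first slope Harder--Narasimhan factor $E''$ of $E'$ has slope $\frac cr$. Semistability of $E$ then gives $n(E'')/\rk E''\geq n/r$. This contradicts $n(E'')\leq n(E')=O(1)$.

In particular, $\ch_2(E')\leq y$. Lemma \ref{lem:limit}(iii) gives
\[
e\leq\ch_3(E')+\frac{(d-\ch_2(E'))^2}2+\frac1{24}.
\]
For $d\ll0$ this contradicts \eqref{eq:assume} unless $\ch_2(E')=y$. Then $\ch_3(E')\leq z$. So \eqref{eq:assume} is an equality, $\ch_3(E')=z$, and $\delta(A_s)=0$. By Proposition \ref{prop:structure}, $A_s$ is an extension of a pure sheaf $G$ by $\OO^{\oplus a}$. Since $\ch_1(G)=1$, the sheaf $G$ is a twisted ideal sheaf of points in a plane $V$, and its Chern character shows $G\cong\OO_V(d-y+\frac12)$. The kernel $F$ of $E\to G$ is an extension of $\OO^{\oplus a}$ by $E'$. It lies in $\FF(r,c)$ and attains $(y,z)$.

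\subsection{The case $2c\leq r<(1+\sqrt3)c$}

Let $E$ have slopes in $(0,1)$. We set
\[
\ell(E):=\sum_P\min\{\ch_1(P),\rk P-\ch_1(P)\}=\ch_1(E)-\max_{E'\subset E}\bigl(2\ch_1(E')-\rk E'\bigr),
\]
where $P$ runs through the slope Harder--Narasimhan factors of $E$, and $E'$ through all subsheaves. The first expression shows $\ell(E^*)=\ell(E^{\vee\vee})=\ell(E)$.

\begin{lem}
\label{lem:ell}
If $E$ has slopes in $(0,1)$, then $n(E)\geq\ell(E)$.
\end{lem}

\begin{proof}
Choose a counterexample $E$ with minimal $n(E)$. We may assume that it is reflexive, and $E^*$ is a minimal counterexample as well. Let $F$ be the step of the limit filtration formed by the factors with $\nu_i>-\frac12$, and let $t=\ch_1(E)-\ch_1(F)$. The other factors have $n_i\geq c_i$, so $n(F)\leq n(E)-t$. The kernel of $F\to E$ has non-positive slopes. So passing from a subsheaf of $F$ to its image in $E$ does not decrease $2\ch_1-\rk$, and $\ell(F)\geq\ell(E)-t$. Thus $F$ is a counterexample, and minimality gives $F=E$.

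By Lemma \ref{lem:limit}(v) we get $H^2(E(-3))=0$, so $\chi(E(-3))\leq0$. The same holds for $E^*$. By Serre duality,
\[
\chi(E(-2))=-\chi(E,\OO(-2))\geq-\chi(E^*(-3))\geq0.
\]
Therefore $n(E)=\chi(E(-3))-\chi(E(-2))\leq0$. This is impossible, since $E\neq0$.
\end{proof}

Let $E$ be slope-semistable with $\ch(E)=(r,c,-\frac c2-w,e)$ and $0<2c\leq r$. The first step of its limit filtration has slopes in $(0,\frac12]$. So $\nu_1\leq-\frac12$ by Lemma \ref{lem:ell}. Hence all $w_i$ are non-negative, and so is their sum $w$. Lemma \ref{lem:limit}(iv) gives the bound
\[
e-\frac c6=\chi(E(-2))\leq\sum_i\binom{w_i+1}2\leq\binom{w+1}2.
\]

Assume equality. Then $w_i=0$ for $i<s$. Let $E'=E$ if $w=0$, and $E'=E_{s-1}$ otherwise. We have $\chi(E'(-1))=\chi(E'(-2))=0$. Both twists have no $H^2$ by Lemma \ref{lem:limit}(v), and no $H^0$ or $H^3$ because of their slopes. So they have no cohomology at all. Since also $H^3(E'(-3))=0$, the sheaf $E'$ is $0$-regular. Let $R$ be the kernel of the surjection $H^0(E')\otimes\OO\to E'$. Then $R$, $R(-1)$, and $R(-2)$ have no cohomology. By Beilinson's theorem, $R$ is a direct sum of copies of $\OO(-1)$. This proves \eqref{eq:resolution} for $w=0$.

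For $w>0$, Lemma \ref{lem:limit}(iv) and Proposition \ref{prop:structure}(b) give a triangle $\OO^{\oplus a}\to A_s\to G$. Here $G=\OO_V(-w)$ for a plane $V$, or else $w=1$ and $G=\OO(-2)[1]$. Complete $E\to G$ to a triangle $F\to E\to G$. Then $F$ is an extension of $\OO^{\oplus a}$ by $E'$, and it splits because $H^1(E')=0$. In the first case, the resolutions of $F$ and $\OO_V(-w)$ combine to \eqref{eq:resolution}, since $H^1(F(w))=0$. In the second case $E=F/\OO(-2)$, so $E$ is the cokernel of an injection $\OO(-1)^{\oplus c-2}\oplus\OO(-2)\to\OO^{\oplus r+c-1}$. Adding $\OO(-1)$ to both terms gives \eqref{eq:resolution}.

It remains to show that the bound is attained. There is a slope-stable cokernel $P$ of an injection $\OO(-1)^{\oplus c}\to\OO^{\oplus r+c}$. This is Theorem \ref{thm:known}(ii) for $r\geq3$, and \cite{Sch18} for $r=2$. As $V$ varies, $\Hom(P,\OO_V)$ is the fiberwise kernel of a map $\OO^{\oplus r+c}\to\mathcal Q^{\oplus c}$ on the dual projective space, where $\mathcal Q$ has fiber $H^0(\OO_V(1))$. Since $r+c\geq3c$ and $\mathcal Q^{\oplus c}$ is not trivial, there is a non-zero map $P\to\OO_V$ for some $V$. It is surjective because $P$ is globally generated. Let $C\subset V$ be a curve of degree $w$, empty if $w=0$. The kernel of $P\to\OO_C$ is slope-stable and attains the bound.

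\subsection{The second Chern character in large rank}

For the rest of this section, $c\geq1$ is fixed and $r$ is sufficiently large. Let $\SS$ be the set of sheaves with slopes in $(0,1-\frac cr]$ and $\ch_1\geq r-c-1$. Their rank is arbitrary. The stable bundle $T_{\P^3}(-1)$ has slope $\frac13$ and $\ch_1=n=1$, so $\SS$ contains large direct sums of it. We call $E\in\SS$ \emph{minimal} if it minimizes $n$ on $\SS$.

\begin{lem}
\label{lem:h2}
Let $E\in\SS$ with $H^2(E(-1))\neq0$. There are an integer $w\geq1$ and a sheaf $F$ with slopes in $(0,1-\frac cr]$ such that
\[
\ch_1(F)=\ch_1(E)-1,\qquad n(F)=n(E)-w-1,\qquad\chi(E(-1))\leq\binom w2.
\]
In particular, $H^2(E(-1))=0$ for every minimal $E$.
\end{lem}

\begin{proof}
Let $E_k$ be the step of the limit filtration formed by the factors with $\nu_i>-\frac32$. Then $H^2(E_k(-1))=0$ by Lemma \ref{lem:limit}(v), so $k<s$. Since $H^0(E_k(-1))=0$, we get $\chi(E_k(-1))\leq0$. For $i>k$ we have $w_i\geq c_i$, and $\chi(A_i(-1))\leq\binom{w_i}2$ by Lemma \ref{lem:limit}(iv). Set $t=\sum_{i>k}c_i$ and $w=\sum_{i>k}w_i$. Then $F=E_k\oplus T_{\P^3}(-1)^{\oplus t-1}$ has the required properties. The last statement holds because $F\oplus T_{\P^3}(-1)\in\SS$ has smaller $n$ than $E$.
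\end{proof}

\begin{prop}
\label{prop:minimal}
Fix $B\geq0$, and let $r$ be sufficiently large in terms of $c$ and $B$. Let $E\in\SS$ be minimal, write $n(E)=m+\frac c2$, and assume $N(c,m)\leq r+B$. Then $m>0$, and $P=E^*$ has $\ch_1(P)=c$ and $\ch_2(P)=-m$. Moreover, $P$ is semistable along $W(0,\frac mc)$, and
\[
r-1\leq\rk P\leq\ch_3(P)+2m+\frac{11c}6\leq N(c,m).
\]
\end{prop}

\begin{proof}
The sheaf $P$ is reflexive with slopes in $[\frac cr,1)$, and $\rk P-\ch_1(P)=\ch_1(E)\geq r-c-1$. Since $E^{\vee\vee}$ is minimal as well, $n:=n(E)=n(P)$ and $H^2(P^\vee)=0$. The local to global spectral sequence gives $\Ext^2(P,\OO)=0$.

Let $\varphi(t)=t(t+3)/2$. Define $x>0$ by $\varphi(x)=\frac rc-1$, and set $\lambda=(x+3)/2$. Note that $x$ tends to infinity with $r$. The definition of $N$ gives $N(c,m)\geq c\varphi(n/c)+c-c^2/8$. So $c\varphi(n/c)\leq c\varphi(x)+B'$, where $B'=B+c^2/8$. Since $\varphi$ is convex and $\varphi'(x)\geq\lambda$, we get $\lambda(n-cx)\leq B'$, that is,
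\begin{equation}
\label{eq:upper}
\lambda n\leq r-c+B'.
\end{equation}

Consider the limit filtration $P_i$ of $P$. The numbers $x_i=n_i/c_i=\frac12-\nu_i$ are positive and non-decreasing. Set $\theta_i=e_i-\frac{d_i^2}{2c_i}-\frac{c_i}{24}$. Lemma \ref{lem:limit}(iii) gives
\begin{equation}
\label{eq:theta}
\theta_i\leq\frac{n_ix_i}6\quad\text{and}\quad\theta_i\leq\frac{c_i^3}{24}.
\end{equation}
Let $P_k$ be the step formed by the factors with $x_i<x$. We bound the ranks of $P_k$ and $P/P_k$ separately. By Lemma \ref{lem:limit}(v) we have $\Ext^3(P/P_k,\OO)=0$, so $\Ext^2(P_k,\OO)=0$. Together with $\Hom(P_k,\OO)=0$ this shows $\chi(P_k,\OO)\leq0$, which reads
\[
\rk P_k-\ch_1(P_k)\leq\sum_{i\leq k}\left(e_i-2d_i+\tfrac56c_i\right)=\sum_{i\leq k}\bigl(c_i\varphi(x_i)+\theta_i\bigr).
\]
The sheaf $\HH^0(P/P_k)$ is a quotient of $P$, and $\HH^{-1}(P/P_k)$ has non-positive $\ch_1$. Hence $\ch_0(P/P_k)\leq\frac rc\ch_1(P/P_k)$. Adding up, we obtain
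\[
r-c-1\leq\sum_{i\leq k}\bigl(c_i\varphi(x_i)+\theta_i\bigr)+\sum_{i>k}c_i\varphi(x).
\]
Together with \eqref{eq:upper} this gives
\begin{equation}
\label{eq:key}
\sum_{i\leq k}\left(\frac{n_i(x-x_i)}2-\theta_i\right)+\lambda\sum_{i>k}c_i(x_i-x)\leq B'+1.
\end{equation}

The factors with $x_i>x/2$ satisfy $\sum c_i\leq2n/x\leq3c$. By \eqref{eq:theta}, the positive parts of their $\theta_i$ add up to at most $2c^3$. Set $C=B'+1+2c^3$. A factor with $x_i\leq x/2$ contributes at least $n_ix/6\geq x/6$ to \eqref{eq:key}, again by \eqref{eq:theta}. So there is no such factor once $x>6C$. Now $n_i>x/2$ and $\lambda>x/2$, and \eqref{eq:key} yields $|x_i-x|\leq4C/x$ for all $i$. The $x_i$ are fractions with denominators at most $3c$. For large $r$ they must all be equal. By Lemma \ref{lem:limit}(ii), $P$ is semistable along $W(0,x_1-\frac12)$.

Next, $\ch_1(P)=n/x_1<c+1$ by \eqref{eq:upper}. On the other hand, $\varphi(x)\ch_1(P)\geq\rk P-\ch_1(P)\geq c\varphi(x)-1$. Hence $\ch_1(P)=c$. It follows that $\rk P\geq r-1$, $\ch_2(P)=-m$, and $\frac mc=x_1-\frac12$. The last two inequalities in the statement are $\chi(P,\OO)\leq0$ and Corollary \ref{cor:refined}.
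\end{proof}

\begin{cor}
\label{cor:ch2}
Every $E\in\SS$ satisfies $n(E)\geq m_0(r-1,c)+\frac c2$. Every slope-semistable sheaf with Chern character $(r,\pm c,-m,e)$ satisfies $m\geq m_0(r,c)$.
\end{cor}

\begin{proof}
Suppose that a minimal $E$ has $n(E)=m+\frac c2$ with $m<m_0(r-1,c)$. Since $m>-\frac c2$ and $r$ is large, we have $N(c,m)<r-1$. This contradicts Proposition \ref{prop:minimal}.

For the second statement, dualizing reduces us to a sheaf $K$ with $\ch_1(K)=-c$. Then $K(1)\in\SS$ and $n(K(1))=m+\frac c2$, so $m\geq m_0(r-1,c)$. Suppose $m<m_0(r,c)$. Then $m=m_0(r-1,c)$, the sheaf $K(1)$ is minimal, and $N(c,m)<r$. But Proposition \ref{prop:minimal} gives $r=\rk K^\vee\leq N(c,m)$.
\end{proof}

All our examples in large rank come from the following lemma.

\begin{lem}
\label{lem:kernel}
Assume $r>c\binom{c+3}3$. Let $G$ be a pure sheaf of dimension two with $\ch_1(G)=c$. Let $\Lambda\subset H^0(G)$ be a subspace of dimension $r$ such that
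\begin{equation}
\label{eq:sections}
\dim(\Lambda\cap H^0(G'))\leq\frac rc\ch_1(G')
\end{equation}
for all subsheaves $G'\subset G$. Then the kernel $K$ of $\Lambda\otimes\OO\to G$ is slope-semistable with $\ch_1(K)=-c$. Every saturated subsheaf of $K$ of the same slope is the kernel of a surjection $(\Lambda\cap H^0(G'))\otimes\OO\to G'$, where $G'$ gives equality in \eqref{eq:sections}. In particular, $K$ is slope-stable if \eqref{eq:sections} is strict whenever $0<\ch_1(G')<c$.
\end{lem}

\begin{proof}
Applying \eqref{eq:sections} to the image of $\Lambda\otimes\OO$ gives $\ch_1(K)=-c$. Let $K'\subset K$ be saturated. We may assume $\ch_1(K')\geq-c$, since otherwise its slope is smaller than $-\frac cr$. Let $U$ be the saturation of $K'$ in $\Lambda\otimes\OO$. Then $G'=U/K'$ is a subsheaf of $G$, and $H^0(U)\subset\Lambda\cap H^0(G')$. The quotient $R=(\Lambda\otimes\OO)/U$ is torsion-free and globally generated. With $b=\ch_1(R)$ we have $-\ch_1(K')=b+\ch_1(G')$, so $0\leq b\leq c$.

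On a general line, $R$ splits as $\bigoplus\OO(a_i)$ with $a_i\geq0$ and $\sum a_i=b$. Restricting to a general plane and then to a line gives
\[
r-h^0(U)\leq h^0(R)\leq\sum_i\binom{a_i+3}3\leq\rk R+\binom{b+3}3-1.
\]
Therefore,
\begin{equation}
\label{eq:rank}
\rk K'\leq h^0(U)+\binom{b+3}3-1\leq\frac rc\bigl(\ch_1(G')+b\bigr)=-\frac rc\ch_1(K').
\end{equation}
Equality forces $b=0$, $U=(\Lambda\cap H^0(G'))\otimes\OO$, and equality in \eqref{eq:sections}.
\end{proof}

\subsection{Large rank with negative first Chern class}

\begin{proof}[Proof of Theorem \ref{thm:large_rank}(i)]
Let $K$ be slope-semistable of class $v$. Corollary \ref{cor:ch2} gives $m\geq m_0(r,c)$. If $H^2(K)=0$, then $\chi(K)\leq0$. Otherwise we apply Lemma \ref{lem:h2} to $K(1)$. The resulting sheaf $F$ has $\ch_1(F)=r-c-1$, so it lies in $\SS$. By Corollary \ref{cor:ch2} we get $1\leq w\leq j-1$, and hence $\chi(K)\leq\binom{j-1}2$. This proves the bound. It also shows $H^2(K)=0$ if $j\leq1$.

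We first construct an example with $m=m_0(r,c)$. Let $G$ be a standard sheaf of type $(c,m)$. Let $\Lambda\subset H^0(G)$ be the $r$-dimensional space of sections vanishing at $N(c,m)-r$ general points of the support. Every non-zero subsheaf of $G$ has $\ch_1=c$. So the kernel $K_r$ of $\Lambda\otimes\OO\to G$ is slope-stable by Lemma \ref{lem:kernel}. By Corollary \ref{cor:ch2}, both the cokernel of this map and $K_r^{\vee\vee}/K_r$ have finite length. The cokernel has length at least $N(c,m)-r$, so $\chi(K_r)\geq0$. Since $j\leq1$, we conclude $\chi(K_r)=0$ and $H^2(K_r)=0$. This settles the case $j=0$.

Let $j\geq1$ and $K=K_{r-1}$. Choose a smooth plane curve $C$ of degree $j$ that avoids the finitely many points where $K$ is not locally free. Since $H^2(K)=0$, the map
\[
\Ext^1(\II_C,K)\to\Ext^2(\OO_C,K)=H^0(K|_C(j+1))
\]
is surjective. The target is non-zero, because $\chi(K|_C(j+1))=(r-1)\frac{j(j+5)}2-cj>0$. Thus there is an extension
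\[
0\to K\to E\to\II_C\to0
\]
that does not split in any neighborhood of $C$. It has $\ch_2(E)=-m_0(r-1,c)-j$ and $\chi(E)=\binom{j-1}2$.

We check that $E$ is slope-stable. Let $E'\subset E$ be saturated with $0<\rk E'<r$, and set $K'=E'\cap K$. Then $\ch_1(E')\leq\ch_1(K')$ and $\rk E'\leq\rk K'+1$. If $\ch_1(K')\leq-c$, then $\mu(E')<-\frac cr$. If $K'\neq0$ and $\ch_1(K')>-c$, then $G'=0$ in the proof of Lemma \ref{lem:kernel}. By \eqref{eq:rank} we get $\rk E'\leq\binom{c+3}3$ and $\ch_1(E')\leq-1$, so again $\mu(E')<-\frac cr$. Finally, if $K'=0$, then $E'\subset\II_C$ can only destabilize if $\ch_1(E')=0$. In that case $K\to E/E'$ is an injection into a torsion-free sheaf, with cokernel of codimension at least two. It is an isomorphism wherever $K$ is locally free. So the extension splits near $C$, a contradiction.
\end{proof}

\subsection{Large rank with positive first Chern class}

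\begin{proof}[Proof of Theorem \ref{thm:large_rank}(ii)]
Let $E$ be Gieseker-semistable of class $v$. Corollary \ref{cor:ch2} gives $m\geq m_0(r,c)$. Merge the factors of the limit filtration that have the same $\nu_i$. We get objects $B_1,\dots,B_s$, and we now write $\ch_1(B_i)=c_i$ and $\ch_2(B_i)=-m_i$. The ratios $m_i/c_i$ are strictly increasing.

The sheaf $B_1$ has slopes in $(0,\frac cr]$. Let $(r',c',-m',e')$ be the class of any of its slope Harder--Narasimhan factors. Then $1\leq c'\leq c$ and $r'\geq c'r/c$. Corollary \ref{cor:ch2}, applied with $c'$ and $r'$, gives $m'>0$ and
\[
N(c',m')\geq r'\geq\frac{c'r}c.
\]
So all $m'/c'$ are large, and hence all $m_i/c_i$ are large. Since $B_i$ is semistable along $W(0,m_i/c_i)$, Corollary \ref{cor:refined} gives $e\leq\sum\bar e(c_i,m_i)$.

For $s>1$ we still have to show $N(c_i,m_i)>c_ir/c$. We claim $\rk B_1>c_1r/c$. Otherwise $\mu(B_1)=\frac cr$. Then $B_1\to E$ is injective, since a non-zero kernel would give an image of larger slope. As $m_1/c_1<m/c$, this subsheaf contradicts Gieseker semistability, and the claim follows. If all ratios $m'/c'$ agree, then \eqref{eq:superadditive} gives $N(c_1,m_1)\geq\rk B_1>c_1r/c$. If not, one of them is smaller than $m_1/c_1$, and \eqref{eq:monotone} gives $N(c_1,m_1)>c_1r/c$. The inequalities for $i>1$ follow from \eqref{eq:monotone}.

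Conversely, assume $m\geq m_0(r,c)$ and take a decomposition as in the theorem. Let $G=\bigoplus G_i$, where the $G_i$ are standard sheaves of type $(c_i,m_i)$ on distinct surfaces. Then $h^0(G)\geq r$. Each $G_i$ is generated by three sections, so a general subspace $\Lambda\subset H^0(G)$ of dimension $r$ generates $G$. A subsheaf $G'$ with $0<\ch_1(G')<c$ is contained in a partial sum $\bigoplus_{i\in I}G_i$ with the same $\ch_1$. Hence
\[
\dim(\Lambda\cap H^0(G'))\leq\max\Bigl\{0,\,r-\sum_{i\notin I}N(c_i,m_i)\Bigr\}<\frac rc\ch_1(G').
\]
By Lemma \ref{lem:kernel}, the kernel of $\Lambda\otimes\OO\to G$ is slope-stable. It is locally free because $G$ has projective dimension one. Its dual has Chern character $(r,c,-m,\sum\bar e(c_i,m_i))$.
\end{proof}

\section{Geometric structure of the moduli spaces}
\label{sec:moduli}

We need a comparison of deformation spaces. Arguments of this kind are well known, see for example \cite{Kle08,FM23}.

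\begin{lem}
\label{lem:deformation}
Let $X$ be a coherent sheaf with $H^1(X(k))=H^1(X(k-4))=0$, and let $L=\OO(-k)^{\oplus a}$. Let $X'$ be the kernel of a surjection $L\to X$ or the cokernel of an injection $L\to X$. Then the deformation spaces of $X$ and $X'$ have the same singularity type.
\end{lem}

\begin{proof}
By assumption and Serre duality, $\Ext^1(L,X)=\Ext^2(X,L)=0$. Consider the functor of deformations of $X$ together with the map from the constant family $L$. It is smooth over the deformation functor of $X$, since the obstruction to lifting the map lies in $\Ext^1(L,X)$. It also maps to the deformation functor of $X'$. In the surjective case, the obstruction to lifting $X'\to L$ lies in $\Ext^1(X',L)$. In the injective case, the obstruction to lifting the extension class lies in $\Ext^2(X',L)$. In either case the group is isomorphic to $\Ext^2(X,L)=0$. So this map is smooth as well.
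\end{proof}

\subsection{The case $d\ll0$}

The sheaves $F\in\FF(r,c)$ attaining $(y,z)$ form a bounded family by \cite[Theorem 3.3.7]{HL10}. For $k\gg0$ we therefore have $H^1(F(i))=0$ for all such $F$ and all $i\geq k-4$. Any extension $E$ of $\OO_V(-k)$ by $F$ is then the cokernel of an injection $\OO(-k-1)\to F\oplus\OO(-k)$. By Lemma \ref{lem:deformation}, the deformation spaces of $E$, $F\oplus\OO(-k)$, and $F$ have the same singularity type. This finishes the proof of Theorem \ref{thm:general}.

\subsection{The case $2c\leq r<(1+\sqrt3)c$}

Write \eqref{eq:resolution} as $0\to L_1\to L_0\to E\to0$. An open subset of the vector space $\Hom(L_1,L_0)$ surjects onto the moduli space, which is thus irreducible and unirational. The Kodaira--Spencer map of this family is the composition
\[
\Hom(L_1,L_0)\to\Hom(L_1,E)\to\Ext^1(E,E).
\]
The resolution shows $H^1(E(k))=0$ for all $k$. So $\Ext^1(L_1,L_1)=\Ext^1(L_0,E)=0$, and both maps are surjective. Hence $E$ is unobstructed. This finishes the proof of Theorem \ref{thm:middle}.

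\subsection{The case of large rank}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Set $r=\chi(v(k))$ and $m=d+ck$. The number $B=N(c,m)-r=\bar e(c,d)-e$ is independent of $k$, and it is non-negative by Theorem \ref{thm:rank_zero}. Since $N(c,m)-N(c,m-1)$ tends to infinity, we have $m=m_0(r,c)=m_0(r-1,c)$ for $k\gg0$. As $\chi(u_k)=0$, the class $u_k$ is maximal by Theorem \ref{thm:large_rank}(i).

The slope-semistable sheaves of class $v$ form a bounded family by \cite[Theorem 3.3.7]{HL10}. So do their saturated subsheaves of the same slope, by Grothendieck's lemma. We take $k$ so large that all these sheaves are $(k-4)$-regular. For a slope-semistable sheaf $G$ of class $v(k)$, we then have an exact sequence
\begin{equation}
\label{eq:evaluation}
0\to K(G)\to H^0(G)\otimes\OO\to G\to0
\end{equation}
with $\ch(K(G))=u_k$.

\emph{Step 1: every slope-semistable sheaf $K$ of class $u_k$ is of the form $K(G)$.} By Corollary \ref{cor:ch2}, $K(1)$ is minimal in $\SS$, and $K^{\vee\vee}/K$ has finite length. We have $H^2(K)=0$ by Lemma \ref{lem:h2}, and $H^0(K)=H^3(K)=0$ by semistability. Since $\chi(K)=0$, the sheaf $K$ has no cohomology. Together with $H^0(K^{\vee\vee})=0$ this shows that $K$ is reflexive.

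By Proposition \ref{prop:minimal}, $P=K^\vee$ is semistable along $W(0,\frac mc)$ with $\delta(P)\leq B+c^2/8$. Proposition \ref{prop:structure} gives an exact sequence of sheaves $0\to T\to P\to G_0\to0$. Here $T^\vee\cong\OO^{\oplus r}$, and $G_0$ is slope-semistable of pure dimension two. Dualizing yields
\[
0\to K\to\OO^{\oplus r}\to\lExt^1(G_0,\OO)\to\lExt^1(P,\OO).
\]
The last term has finite length, and $\lExt^1(G_0,\OO)$ is pure and slope-semistable. So $G=\OO^{\oplus r}/K$ is slope-semistable of class $v(k)$. As $K$ has no cohomology, $\C^r\to H^0(G)$ is an isomorphism. Hence $K\cong K(G)$.

\emph{Step 2: comparing stability.} Let $G'\subset G$ be a proper non-zero saturated subsheaf of the same slope. Then $K(G')\subset K(G)$ has slope $-\ch_1(G')/\chi(G')$. If $G$ is not Gieseker-semistable, we can choose $G'$ such that this exceeds $-\frac cr$. Then $K(G)$ is not slope-semistable.

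Assume that $G$ is Gieseker-semistable. By Theorem \ref{thm:known}(iii) and Lemma \ref{lem:kernel}, $K(G)$ is slope-semistable. Its proper non-zero saturated subsheaves of the same slope are exactly the $K(G')$ with $\ch(G')$ proportional to $v(k)$. Their classes are proportional to $u_k$. So $K(G)$ is Gieseker-semistable, and it is stable if and only if $G$ is.

\emph{Step 3: families.} By cohomology and base change, \eqref{eq:evaluation} can be formed in flat families. For the inverse, note that $\Ext^i(G,\OO)=H^{3-i}(G(-4))^\vee=0$ for $i\leq2$. Hence $\Hom(K(G),\OO)=H^0(G)^\vee$ and $\Ext^1(K(G),\OO)=0$. Let $\KK$ be a flat family of semistable sheaves of class $u_k$, and let $p$ be the projection to the base. The vanishing of $\Ext^1$ on the fibers shows that $\mathcal V=p_*\lHom(\KK,\OO)$ is locally free and commutes with base change. On each fiber, the map $\KK\to p^*\mathcal V^\vee$ is the inclusion in \eqref{eq:evaluation}. So its cokernel is a flat family of semistable sheaves of class $v(k)$. The two constructions are inverse to each other. Thus the moduli functors are isomorphic, and $M(u_k)\cong M(v(k))\cong M(v)$.
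\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singularities}]
We change $A$ several times. By Lemma \ref{lem:deformation}, none of the steps alters the singularity type. First replace $A$ by the kernel of a surjection $\OO(-k)^{\oplus a}\to A$ with $k,a\gg0$. After three such steps, $A$ is a vector bundle of rank $s\geq2$. For $k\gg0$, the cokernel of a general map $\OO(-k)^{\oplus s-1}\to A$ is a twist of the ideal sheaf of a smooth curve $Y$. If $Y$ is empty, the singularity type is that of a smooth point, and we take a line instead.

Let $c>\deg Y$ be a large prime, and let $S$ be a smooth surface of degree $c$ containing $Y$. The cokernel of $\OO(-c)\to\II_Y$ is the stable sheaf $\OO_S(-Y)$. Its class $v$ has slope $-\frac c2-\frac{\deg Y}c$. No sheaf with $0<\ch_1<c$ has this slope, since $\ch_2\in\frac12\Z$. So $M(v)$ has no strictly semistable points, and it has the required singularity type at $\OO_S(-Y)$. Theorem \ref{thm:universal} concludes the proof.
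\end{proof}

\begin{thebibliography}{Maci14}

\bibitem[AJO26]{AJO26} C.~Almeida, M.~Jardim, L.~Oliveira, \emph{The moduli space of torsion-free sheaves with quasi-maximal third Chern class}, arXiv:2609.32668.

\bibitem[BMS16]{BMS16} A.~Bayer, E.~Macr\`i, P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. 206 (2016).

\bibitem[BMT14]{BMT14} A.~Bayer, E.~Macr\`i, Y.~Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. 23 (2014).

\bibitem[CHS22]{CHS22} I.~Coskun, J.~Huizenga, G.~Smith, \emph{Stability and cohomology of kernel bundles on $\P^n$}, arXiv:2204.10247.

\bibitem[ELM13]{ELM13} L.~Ein, R.~Lazarsfeld, Y.~Mustopa, \emph{Stability of syzygy bundles on an algebraic surface}, Math. Res. Lett. 20 (2013).

\bibitem[FM23]{FM23} B.~Fantechi, R.~M.~Mir\'o-Roig, \emph{Moduli of generalized syzygy bundles}, arXiv:2306.04317.

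\bibitem[FT23]{FT23} S.~Feyzbakhsh, R.~P.~Thomas, \emph{Curve counting and S-duality}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).

\bibitem[Har80]{Har80} R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. 254 (1980).

\bibitem[Har88]{Har88} R.~Hartshorne, \emph{Stable reflexive sheaves III}, Math. Ann. 279 (1988).

\bibitem[HL10]{HL10} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Kle08]{Kle08} J.~O.~Kleppe, \emph{Moduli spaces of reflexive sheaves of rank 2}, arXiv:0803.1077.

\bibitem[Li19]{Li19} C.~Li, \emph{On stability conditions for the quintic threefold}, Invent. Math. 218 (2019).

\bibitem[Maci14]{Maci14} A.~Maciocia, \emph{Computing the walls associated to Bridgeland stability conditions on projective surfaces}, Asian J. Math. 18 (2014).

\bibitem[Mac14]{Mac14} E.~Macr\`i, \emph{A generalized Bogomolov--Gieseker inequality for the three-dimensional projective space}, Algebra Number Theory 8 (2014).

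\bibitem[MS20]{MS20} E.~Macr\`i, B.~Schmidt, \emph{Derived categories and the genus of space curves}, Algebr. Geom. 7 (2020).

\bibitem[MR87]{MR87} R.~M.~Mir\'o-Roig, \emph{Chern classes of rank 3 stable reflexive sheaves}, Math. Ann. 276 (1987).

\bibitem[Mum62]{Mum62} D.~Mumford, \emph{Further pathologies in algebraic geometry}, Amer. J. Math. 84 (1962).

\bibitem[OS85]{OS85} C.~Okonek, H.~Spindler, \emph{Das Spektrum torsionsfreier Garben II}, Lecture Notes in Math. 1165, Springer, 1985.

\bibitem[Sch18]{Sch18} B.~Schmidt, \emph{Rank two sheaves with maximal third Chern character in three-dimensional projective space}, arXiv:1811.11951.

\bibitem[Sch20]{Sch20} B.~Schmidt, \emph{Bridgeland stability on threefolds: some wall crossings}, J. Algebraic Geom. 29 (2020).

\bibitem[Sch21]{Sch21} B.~Schmidt, \emph{Sheaves of low rank in three dimensional projective space}, arXiv:2112.06260.

\bibitem[Sim92]{Sim92} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

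\bibitem[Syz26]{Syz26} \emph{Stability of syzygy bundles of Gieseker stable sheaves on surfaces}, arXiv:2612.40463.

\bibitem[TV24]{TV24} A.~S.~Tikhomirov, D.~A.~Vassiliev, \emph{Moduli of rank two semistable sheaves on rational Fano threefolds of the main series}, arXiv:2405.20460.

\bibitem[Vak06]{Vak06} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\bibitem[Vas26]{Vas26} D.~A.~Vassiliev, \emph{Rank two sheaves with maximal third Chern class on the Fano threefold of index 2 and degree 5}, arXiv:2608.26928.

\end{thebibliography}

\end{document}
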